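\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lr}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf An elementary proof of global existence for the\\
semilinear damped wave equation with slowly\\[3pt]
decaying data in exterior domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
{\bf Abstract.}
We give a short proof of Sobajima's theorem on the Dirichlet problem for
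$\pa_t^2u-\Delta u+\pa_tu=f(u)$, where $f$ is of order $|u|^p$.
For small data in the energy space with weight $\lr{x}^{\lambda}$,
$0\le\lambda<\frac N2$, the theorem gives global existence and weighted decay
if $p\ge1+\frac4{N+2\lambda}$, and a lower bound for the lifespan otherwise.
We use one energy identity with the explicit weight
$\Psi^\lambda\exp(\frac{|x|^2}{4\Psi})$, where $\Psi=t_0+t+\frac\mu4|x|^2$.
No special functions, Hardy inequality or linear decay estimates are needed,
and a single a priori inequality covers the supercritical, critical and
subcritical cases. The proof works in every open subset of $\R^N$, $N\ge1$.
\end{quote}

{\footnotesize{\it Mathematics Subject Classification}: 35L20, 35L71, 35B33.}

\section{Introduction}
This paper concerns the problem
\begin{equation}\label{ndw}
\begin{cases}
\pa_t^2u-\Delta u+\pa_tu=f(u)&\text{in }\Omega\times(0,T),\\
u=0&\text{on }\pa\Omega\times(0,T),\\
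(u,\pa_tu)(0)=(u_0,u_1)\in H^1_0(\Omega)\times L^2(\Omega),
\end{cases}
\end{equation}
for a real-valued function $u$. The main example is an exterior domain with
$N\ge2$, but $\Omega$ may be any open subset of $\R^N$, $N\ge1$.
Throughout, $1<p<\infty$, $(N-2)p\le N$, and
\begin{equation}\label{f}
f(0)=0,\qquad|f(\xi)-f(\eta)|\le C_f(|\xi|+|\eta|)^{p-1}|\xi-\eta|
\quad(\xi,\eta\in\R).
\end{equation}
With $\lr x=(1+|x|^2)^{1/2}$, we measure the data by
\[
I_\lambda(u_0,u_1)=\int_\Omega\big(|\nabla u_0|^2+u_0^2+u_1^2\big)\lr x^{2\lambda}\,dx.
\]

In the whole space, Todorova--Yordanov \cite{ToYo} identified the critical
exponent $1+\frac2N$ for compactly supported data by an energy method with
exponential weights. Ikehata--Tanizawa \cite{IkTa} replaced compact support by
Gaussian decay. Slower decay changes the threshold. It is $1+\frac{2r}N$ for
$L^r$ data (Ikehata--Ohta \cite{IkOh}, Ikeda--Inui--Okamoto--Wakasugi
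\cite{IIOW}) and $1+\frac4{N+2\lambda}$ for $\dot H^{-\lambda}$ data
(Chen--Reissig \cite{ChRe}, D'Abbicco \cite{DA}), in suitable ranges of the
parameters. These four papers use Fourier analysis of the linear equation.
Ikeda--Taniguchi--Wakasugi \cite{ITW} carried the approach by linear decay
estimates over to measure spaces.

For exterior domains, Sobajima--Wakasugi \cite{SoWa1,SoWa2} built weights of
polynomial growth from Kummer's confluent hypergeometric functions.
With these weights, Sobajima \cite{So} proved global existence for
$p\ge1+\frac4{N+2\lambda}$ and small $I_\lambda$.
Later Wakasugi \cite{Wa} found a more elementary argument in $\R^N$, combining
the weight $(A+\frac{|x|^2}{1+t})^\lambda$ with Matsumura's estimates and the
Caffarelli--Kohn--Nirenberg inequality. It requires $\lambda>\frac N2$,
among other conditions, so it does not recover the theorem of \cite{So}.

Our purpose is to prove that theorem by elementary means in its whole range.
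We begin with the notion of solution.

\begin{definition}[Weak solution]
A weak solution of \eqref{ndw} on $[0,T)$ is a function in
\[
S_T=C([0,T);H^1_0(\Omega))\cap C^1([0,T);L^2(\Omega))
\]
which takes the initial values and solves the equation in the sense of
distributions.
\end{definition}

Since $H^1_0(\Omega)\subset L^{2p}(\Omega)$, the map $u\mapsto f(u)$ from
$H^1_0(\Omega)$ to $L^2(\Omega)$ is Lipschitz on bounded sets.
By standard semigroup theory \cite[Chapters 4 and 6]{CaHa}, the definition is
equivalent to the Duhamel formulation used in \cite{So}, and the following holds.

\begin{proposition}\label{local}
Let $G:H^1_0(\Omega)\to L^2(\Omega)$ be Lipschitz on bounded sets. Then
\eqref{ndw}, with $G(u)$ in place of $f(u)$, has a weak solution on a maximal
interval $[0,T)$, and every weak solution with the same data is a restriction
of it. If $T<\infty$, then $\|u(t)\|_{H^1}+\|\pa_tu(t)\|_{L^2}\to\infty$ as
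$t\uparrow T$.
\end{proposition}

\begin{definition}[Lifespan]
We write $T_*=T_*(u_0,u_1)$ for this maximal time when $G(u)=f(u)$.
\end{definition}

For smooth exterior domains and $N\ge2$, the next statement is the main theorem
of \cite{So}.

\begin{theorem}\label{main}
Let $\lambda\in[0,\frac N2)$, and let $(u_0,u_1)\in H^1_0(\Omega)\times L^2(\Omega)$
satisfy $I_\lambda(u_0,u_1)<\infty$.
\begin{itemize}
\item[\bf(i)] Let $p\ge1+\frac4{N+2\lambda}$. There are $\delta^*,C>0$,
depending only on $N,\lambda,p,C_f$, such that $I_\lambda(u_0,u_1)\le\delta^*$
implies $T_*(u_0,u_1)=\infty$ and
\begin{gather*}
\sup_{t\ge0}\int_\Omega\Big((1+t)\big(|\nabla u|^2+|\pa_tu|^2\big)+u^2\Big)
(1+t+|x|^2)^\lambda\,dx\le CI_\lambda(u_0,u_1),\\
\int_0^\infty\!\!\int_\Omega\Big(|\nabla u|^2+(1+t)|\pa_tu|^2\Big)
(1+t+|x|^2)^\lambda\,dx\,dt\le CI_\lambda(u_0,u_1).
\end{gather*}
\item[\bf(ii)] Let $p<1+\frac4{N+2\lambda}$. There is $c>0$ such that, for all
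sufficiently small $\ep>0$,
\[
T_*(\ep u_0,\ep u_1)\ge c\,\ep^{-(\frac1{p-1}-\frac{N+2\lambda}4)^{-1}}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The proof rests on one observation. For $\lambda<\frac N2$, the function
$t^{-\lambda}e^{-|x|^2/(4t)}$ is a strict supersolution of the heat equation.
It remains one when $t$ is replaced by $\Psi=t_0+t+\frac\mu4|x|^2$ with $\mu$
small. After this substitution the exponent is bounded, so the reciprocal $W$
is comparable to $\Psi^\lambda$. Differentiating $W$ takes the place of the
asymptotics and recurrence relations of Kummer's functions.

Strictness also puts $\int u^2\Psi^{-1}W\,dx$ directly into the dissipation.
Hence we need neither the weighted Hardy inequality of \cite{So} nor its
integration by parts inequality for fractional powers of the weight.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The weighted multipliers $u$ and $\pa_tu$ and
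the use of a primitive of $f$ are standard; see \cite{ToYo,IkTa,So}.
Taking the reciprocal of a supersolution as a weight, and the identity
\eqref{square} below, come from \cite{SoWa1,SoWa2}. A strict supersolution, with
the weaker gain $(1+t)^{-2}$, substitutes for Hardy's inequality in
\cite[Section 4]{So}. The H\"older splitting in Lemma \ref{nonlin} adapts the one
used in \cite{So} for the critical exponent. Finally, our exponent equals
$\psi/(1+\mu\psi)$ with $\psi=\frac{|x|^2}{4(t_0+t)}$. This truncation is familiar
from Agmon's method \cite{Ag}, although here $\mu$ stays fixed.
\end{remark}

Taking $\lambda$ close to $\frac N2$ and using $I_\lambda\le I_{N/2}$, we also
recover the corollary in \cite{So}.

\begin{corollary}
If $p>1+\frac2N$ and $I_{N/2}(u_0,u_1)$ is sufficiently small, then
$T_*(u_0,u_1)=\infty$.
\end{corollary}

Section \ref{pre} introduces the weight and proves two inequalities for it.
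Theorem \ref{main} is proved in Section \ref{prf}, and Section \ref{one} comments
on $N=1$. Apart from the local theory, the only result we quote is the unweighted
Gagliardo--Nirenberg inequality.

\section{Preliminaries}\label{pre}
From now on $\lambda\in[0,\frac N2)$ is fixed, and $C$ denotes positive constants
depending only on $N,\lambda,p,C_f$.

\subsection{An elementary weight function}
Put $\mu=\frac{N-2\lambda}{(2N+3)^2}$ and $K=\frac5\mu\ge5$. For a parameter
$t_0\ge1$ and $(x,t)\in\R^N\times[0,\infty)$, let
\[
\Psi=t_0+t+\frac\mu4|x|^2,\qquad z=\frac{|x|^2}{4\Psi},\qquad
\varphi=\lambda\log\Psi+z,\qquad W=e^\varphi=\Psi^\lambda e^z.
\]

\begin{lemma}\label{weight}
The function $\Delta\varphi$ is bounded, and
\begin{itemize}
\item[\bf(i)] $\Psi^\lambda\le W\le e^{1/\mu}\Psi^\lambda$,
\item[\bf(ii)] $|\pa_t\varphi|+|\nabla\varphi|^2\le K\Psi^{-1}$,
\item[\bf(iii)] $\Delta\varphi-|\nabla\varphi|^2-\pa_t\varphi
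\ge\frac{N-2\lambda}4\Psi^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Both $\mu z$ and $\mu\lambda$ lie in $[0,1)$. This gives (i) and shows that
$b=1+\mu(\lambda-z)$ lies in $(0,2)$. From $\nabla z=(1-\mu z)\frac x{2\Psi}$ we
get $\nabla\varphi=b\frac x{2\Psi}$, and
\[
\Psi\pa_t\varphi=\lambda-z,\qquad
\Psi|\nabla\varphi|^2=b^2z,\qquad
\Psi\Delta\varphi=b\Big(\frac N2-\mu z\Big)-\mu z(1-\mu z).
\]
Thus (ii) holds and $\Delta\varphi$ is bounded. Since $0<1-\mu z\le b<2$,
\begin{align*}
\Psi\Delta\varphi&\ge\frac N2-\Big(\frac N2+3\Big)\mu z,\\
\Psi\big(\pa_t\varphi+|\nabla\varphi|^2\big)
&=\lambda+\mu z(\lambda-z)(1+b)\le\lambda+\mu z(3\lambda-z).
\end{align*}
Subtracting and using $\frac N2+3+3\lambda\le2N+3$, we find
\begin{align*}
\Psi\big(\Delta\varphi-|\nabla\varphi|^2-\pa_t\varphi\big)
&\ge\frac N2-\lambda+\mu z\big(z-(2N+3)\big)\\
&\ge\frac N2-\lambda-\frac{\mu(2N+3)^2}4=\frac{N-2\lambda}4.\qedhere
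\end{align*}
\end{proof}

\subsection{Weighted functional inequalities}
In this subsection $t\ge0$ is fixed, and $u$ is any function with
$\lr x^\lambda u\in H^1_0(\Omega)$. We write
\[
H=\int_\Omega\Big(|\nabla u|^2+\frac{u^2}\Psi\Big)W\,dx,\qquad
P=\int_\Omega|u|^{p+1}W\,dx.
\]

\begin{lemma}\label{coercive}
With $c_0=\frac{N-2\lambda}{4(2K+1)}\in(0,1)$,
\[
Q:=\int_\Omega\big(2|\nabla u|^2+2u\nabla u\cdot\nabla\varphi
-u^2\pa_t\varphi\big)W\,dx\ge c_0H.
\]
\end{lemma}

\begin{proof}
We have
\[
0=\int_\Omega\operatorname{div}(u^2\nabla W)\,dx
=\int_\Omega\Big(2u\nabla u\cdot\nabla\varphi
+u^2\big(\Delta\varphi+|\nabla\varphi|^2\big)\Big)W\,dx,
\]
first for $u\in C_c^\infty(\Omega)$ and then by density, because $\nabla\varphi$
and $\Delta\varphi$ are bounded. Adding this to $Q$ gives
\begin{equation}\label{square}
Q=\int_\Omega\Big(2|\nabla u+u\nabla\varphi|^2
+\big(\Delta\varphi-|\nabla\varphi|^2-\pa_t\varphi\big)u^2\Big)W\,dx.
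\end{equation}
By Lemma \ref{weight} (ii),
\[
|\nabla u|^2+\frac{u^2}\Psi\le2|\nabla u+u\nabla\varphi|^2+(2K+1)\frac{u^2}\Psi.
\]
Multiply by $c_0W$, integrate, and compare with \eqref{square} using
Lemma \ref{weight} (iii).
\end{proof}

To estimate $P$ we use the Gagliardo--Nirenberg inequality \cite{Ni}:
if $2<q<\infty$ and $(N-2)q\le2N$, then
\begin{equation}\label{GN}
\int_\Omega|v|^q\,dx\le C_{N,q}\|\nabla v\|_{L^2}^{\frac{N(q-2)}2}
\|v\|_{L^2}^{q-\frac{N(q-2)}2},\qquad v\in H^1_0(\Omega).
\end{equation}
Extension by zero shows that the constant is independent of $\Omega$. Set
\[
\kappa=\min\Big\{1,\frac{(N+2\lambda)(p-1)}4\Big\},
\]
so that $\kappa=1$ exactly when $p\ge1+\frac4{N+2\lambda}$.

\begin{lemma}\label{nonlin}
If $H\le m$ and $\int_\Omega u^2W\,dx\le m$, then
$P\le CH^\kappa m^{\frac{p+1}2-\kappa}$.
\end{lemma}

\begin{proof}
Let
\[
\theta=\frac{2\lambda\kappa}{N+2\lambda}\in\Big[0,\frac12\Big),\qquad
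q=2+\frac{p-1}{1-\theta}\in(2,2p),\qquad
\gamma=\theta+\frac{N(p-1)}4.
\]
Since $\frac\kappa{N+2\lambda}\le\frac{p-1}4$, we have
$\theta\le\frac{\lambda(p-1)}2$ and $\gamma\ge\kappa$. In particular
$W^{-\frac{p-1}2}\le\Psi^{-\theta}$.

The function $v=W^{1/2}u\in H^1_0(\Omega)$ has gradient
$W^{1/2}(\nabla u+\frac12u\nabla\varphi)$. Hence $\|\nabla v\|_{L^2}^2\le KH$ and
$\|v\|_{L^2}^2\le m$. As $2\theta+(1-\theta)q=p+1$, H\"older's inequality and
\eqref{GN} give
\[
P\le\int_\Omega\frac{|v|^{p+1}}{\Psi^\theta}\,dx
\le\Big(\int_\Omega\frac{v^2}\Psi\,dx\Big)^\theta
\Big(\int_\Omega|v|^q\,dx\Big)^{1-\theta}
\le CH^\gamma m^{\frac{p+1}2-\gamma}.
\]
Finally, $H^\gamma\le H^\kappa m^{\gamma-\kappa}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{prf}
Let $u$ be the maximal solution of \eqref{ndw}, with
$I:=I_\lambda(u_0,u_1)<\infty$. We first transfer the blowup alternative to the
weighted space.

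\begin{lemma}\label{alt}
There is $T_\lambda\in(0,T_*]$ such that $\lr x^\lambda u\in S_{T_\lambda}$ and
$\lr x^\lambda f(u)\in C([0,T_\lambda);L^2(\Omega))$. If $T_\lambda<\infty$, then
$I_\lambda(u(t),\pa_tu(t))\to\infty$ as $t\uparrow T_\lambda$.
\end{lemma}

\begin{proof}
Put $\sigma=\lr x^{-\lambda}$ and
\[
G(v)=\sigma^{-1}\big(2\nabla\sigma\cdot\nabla v+v\Delta\sigma\big)
+\sigma^{-1}f(\sigma v).
\]
Both terms are Lipschitz from bounded subsets of $H^1_0(\Omega)$ to
$L^2(\Omega)$: the first because $\sigma^{-1}\nabla\sigma$ and
$\sigma^{-1}\Delta\sigma$ are bounded, the second by \eqref{f} and $\sigma\le1$.
Cutting off at infinity shows that $\sigma^{-1}u_0\in H^1_0(\Omega)$.
Let $v\in S_{T_\lambda}$ be the maximal solution from Proposition \ref{local} for
this $G$ and the data $\sigma^{-1}(u_0,u_1)$. Then $\sigma v$ solves \eqref{ndw}, so
$T_\lambda\le T_*$ and $u=\sigma v$ on $[0,T_\lambda)$. The last assertion follows
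from $\|v\|_{H^1}^2+\|\pa_tv\|_{L^2}^2\le CI_\lambda(u,\pa_tu)$.
\end{proof}

The constants $K$ and $c_0$ do not depend on $t_0$, so we may now choose
\[
\delta=\Big(\frac{c_0}{8K}\Big)^2,\qquad t_0=\frac2\delta,\qquad
a(t)=\delta(t_0+t)=2+\delta t.
\]
Then $a$ is comparable to $1+t$, $W$ is comparable to $(1+t+|x|^2)^\lambda$, and
\begin{equation}\label{a}
2\le a\le\delta\Psi,\qquad|\delta+a\pa_t\varphi|\le2K\delta.
\end{equation}
For $t\in[0,T_\lambda)$, let $H(t),P(t),Q(t)$ be the quantities of
Section \ref{pre} for $u(t)$, and define
\begin{align*}
m(t)&=\int_\Omega\Big(a\big(|\pa_tu|^2+|\nabla u|^2\big)+u^2\Big)W\,dx,\\
E(t)&=m(t)+2\int_\Omega u\,\pa_tu\,W\,dx,\\
D(t)&=H(t)+\int_\Omega a|\pa_tu|^2W\,dx.
\end{align*}
All these functions are continuous by Lemma \ref{alt}. Since $a\ge2$, we have
$2|u\,\pa_tu|\le\frac34(u^2+a|\pa_tu|^2)$. Together with $a\le\Psi$, this gives
\begin{equation}\label{equiv}
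\tfrac14m\le E\le2m,\qquad aH\le m.
\end{equation}

\begin{lemma}\label{energy}
On $[0,T_\lambda)$,
\[
E'+\frac{c_0}2D\le2\int_\Omega(u+a\pa_tu)f(u)W\,dx.
\]
\end{lemma}

\begin{proof}
Multiplying $\pa_t^2u-\Delta u+\pa_tu=g$ by $2(u+a\pa_tu)$ gives
\begin{align*}
&\pa_t\Big[a\big(|\pa_tu|^2+|\nabla u|^2\big)+2u\,\pa_tu+u^2\Big]
-2\operatorname{div}\big((u+a\pa_tu)\nabla u\big)\\
&\qquad+2(a-1)|\pa_tu|^2+2|\nabla u|^2
=\delta\big(|\pa_tu|^2+|\nabla u|^2\big)+2(u+a\pa_tu)g.
\end{align*}
Integrating against $W$, with $g=f(u)$, we obtain
\begin{equation}\label{id}
E'+2(a-1)\int_\Omega|\pa_tu|^2W\,dx+Q
=\int_\Omega RW\,dx+2\int_\Omega(u+a\pa_tu)gW\,dx,
\end{equation}
where
\[
R=(\delta+a\pa_t\varphi)\big(|\pa_tu|^2+|\nabla u|^2\big)
+2u\,\pa_tu\,\pa_t\varphi-2a\,\pa_tu\,\nabla u\cdot\nabla\varphi.
\]

To justify \eqref{id} for weak solutions, first replace $W$ by $\chi(x/n)W$,
where $\chi\in C_c^\infty(\R^N)$ and $\chi(0)=1$, and fix $T<T_\lambda$.
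For data in $C_c^\infty(\Omega)$ and $g\in C^1([0,T];L^2)$, the solution of the
linear equation lies in $C^1([0,T];H^1_0)\cap C^2([0,T];L^2)$. The multiplier is
then in $H^1_0(\Omega)$, so the integration by parts is valid.
After integration in time, the identity involves only $u,\nabla u,\pa_tu$ and $g$.
By continuous dependence it extends to data in $H^1_0\times L^2$ and
$g\in C([0,T];L^2)$, hence to our solution. Lemma \ref{alt} and dominated
convergence allow $n\to\infty$.

Since $2(a-1)\ge a$, Lemma \ref{coercive} shows that the left side of \eqref{id}
is at least $E'+c_0D$. By \eqref{a} and Lemma \ref{weight} (ii),
\begin{align*}
|R|&\le2K\delta\big(|\pa_tu|^2+|\nabla u|^2\big)
+2K\sqrt\delta\,\frac{|u|}{\sqrt\Psi}|\pa_tu|
+2\sqrt{K\delta}\,\sqrt a\,|\pa_tu||\nabla u|\\
&\le4K\sqrt\delta\,\Big(a|\pa_tu|^2+|\nabla u|^2+\frac{u^2}\Psi\Big).
\end{align*}
Thus $\int_\Omega RW\,dx\le4K\sqrt\delta\,D=\frac{c_0}2D$.
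\end{proof}

The a priori estimate concerns the continuous nondecreasing function
\[
M(t)=\sup_{0\le s\le t}m(s)+\int_0^tD(s)\,ds.
\]

\begin{proposition}\label{apriori}
There are $C_0,C_1>0$, depending only on $N,\lambda,p,C_f$, such that
$M(0)\le C_0I$ and
\[
M(t)\le C_0I+C_1(1+t)^{1-\kappa}M(t)^{\frac{p+1}2},\qquad0\le t<T_\lambda.
\]
\end{proposition}

\begin{proof}
Let $F(\xi)=\int_0^\xi f(\eta)\,d\eta$, so that
$|F(\xi)|+|\xi f(\xi)|\le2C_f|\xi|^{p+1}$. The chain rule gives
\[
\int_\Omega a\,\pa_tu\,f(u)W\,dx
=\frac d{dt}\int_\Omega aF(u)W\,dx-\int_\Omega(\delta+a\pa_t\varphi)F(u)W\,dx,
\]
all integrands being continuous in time with values in $L^1(\Omega)$ by
Lemma \ref{alt}. Insert this in Lemma \ref{energy} and integrate. Using \eqref{a},
\eqref{equiv} and $m(0)\le CI$, we get
\begin{equation}\label{int}
m(t)+\int_0^tD\,ds\le CI+C\sup_{0\le s\le t}a(s)P(s)+C\int_0^tP\,ds.
\end{equation}
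We apply Lemma \ref{nonlin} to the last two terms. With $H\le m/a$ it gives
\[
a(s)P(s)\le Ca(s)^{1-\kappa}m(s)^{\frac{p+1}2}
\le C(1+t)^{1-\kappa}M(t)^{\frac{p+1}2},\qquad s\le t.
\]
With $H\le D$ and H\"older's inequality in time it gives
\[
\int_0^tP\,ds\le CM(t)^{\frac{p+1}2-\kappa}\int_0^tD^\kappa\,ds
\le C(1+t)^{1-\kappa}M(t)^{\frac{p+1}2}.
\]
The right side of \eqref{int} is nondecreasing in $t$, so the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $I=0$, then $u=0$ for all time. Let $I>0$, and suppose that $T\in(0,\infty)$
satisfies
\begin{equation}\label{small}
C_1(1+T)^{1-\kappa}(2C_0I)^{\frac{p-1}2}\le\frac14.
\end{equation}
If $M(t)=2C_0I$ for some $t<\min\{T,T_\lambda\}$, Proposition \ref{apriori} would
give $2C_0I\le\frac32C_0I$, which is false. Since $M$ is continuous and
$M(0)\le C_0I$, it follows that
\begin{equation}\label{bound}
M(t)<2C_0I\qquad\text{for }0\le t<\min\{T,T_\lambda\}.
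\end{equation}
As $I_\lambda(u(t),\pa_tu(t))\le Cm(t)$, Lemma \ref{alt} yields
$T_*\ge T_\lambda>T$.

{\bf(i)} Here $\kappa=1$, so \eqref{small} is a condition $I\le\delta^*$ that
does not involve $T$. Under it $T_*=T_\lambda=\infty$, and \eqref{bound} holds for
all $t\ge0$. This contains both stated estimates.

{\bf(ii)} Here $\kappa<1$. For the data $(\ep u_0,\ep u_1)$ we have
$I=\ep^2I_\lambda(u_0,u_1)$. Hence \eqref{small} holds with
$1+T=2c\,\ep^{-\frac{p-1}{1-\kappa}}$ for some $c>0$ independent of $\ep$.
For small $\ep$ this gives $T_*>T\ge c\,\ep^{-\frac{p-1}{1-\kappa}}$, which is the
claim because $\frac{1-\kappa}{p-1}=\frac1{p-1}-\frac{N+2\lambda}4$.
\end{proof}

\section{Remark on the case $N=1$}\label{one}
In \cite[Section 4]{So}, the case $\Omega=\R$ needs a modified weight, and the
critical exponent $p=1+\frac4{1+2\lambda}$ is excluded because Hardy's inequality
fails. Lemma \ref{coercive} holds in every dimension, so Theorem \ref{main}
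includes this exponent, with all the weighted estimates.
For $\Omega=\R$ and $0<\lambda<\frac12$, global existence at this exponent, with
unweighted decay estimates, was already proved by D'Abbicco \cite{DA} for the
larger class of finite energy data in $\dot H^{-\lambda}$.

\end{document}
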